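\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cSU}{{\mathcal{SU}}}
\newcommand{\tE}{{\widetilde E}}
\newcommand{\tA}{{\widetilde A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\baselineskip=16pt

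\title[Very ampleness of the anticanonical bundle]{Very ampleness of the anticanonical bundle of the moduli space $\cSU_C(r,\cO(x))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and let $\cL$ be the ample generator of the Picard group of the moduli space of stable bundles of rank $r$ with a fixed determinant of degree $\pm 1$. We prove that $\cL^m$ is very ample for all $m\geq 2$, in every rank and on every curve. In particular the anticanonical bundle $\cL^2$ is very ample. More generally, when the degree $d$ is prime to $r$, we show that $\cL^{2k}$ is very ample whenever $kd\equiv\pm1 \pmod r$. The proof uses a Hecke correspondence with bundles whose rank and degree are both divisible by $r$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected projective curve over $\CC$, of genus $g\geq 2$. Fix an integer $r\geq 2$ and a line bundle $L$ on $C$ whose degree $d$ is prime to $r$. The stable bundles of rank $r$ and determinant $L$ are parametrised by a smooth projective variety $\cSU_C(r,L)$. Its Picard group is generated by an ample line bundle $\cL$, and its anticanonical bundle is $\cL^2$ \cite{Ra}, \cite{DN}. The sections of the powers of $\cL$ are the generalized theta functions.

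By a theorem of Lefschetz, the third power of an ample line bundle on an abelian variety is very ample, whatever the dimension. It is a basic problem to find the corresponding exponents for generalized theta functions, and in particular to know when they can be taken independent of the rank; see \cite{Be}, \cite{Po}, \cite{EP} for this circle of questions. One difficulty is that a stable bundle need not have the expected cohomology after twisting by a general line bundle, as Raynaud discovered \cite{Ray}.

The following results are known.
\begin{itemize}
\item On $\cSU_C(r,L)$, the bundle $\cL^m$ is globally generated once $m$ exceeds a bound of the order of $r^2/4$ \cite{Po}, \cite{PR}.
\item On $\cSU_C(r,L)$, the bundle $\cL^m$ is very ample for $m\geq r^2+r$ \cite{EP}.
\item On $\cSU_C(2,\cO(x))$, where $x\in C$, the bundle $\cL$ is very ample \cite{BV1}.
\item On $\cSU_C(r,\cO(x))$, for $r\geq 3$, the bundle $\cL$ defines a morphism of degree one onto its image \cite{BV2}.
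\end{itemize}

We obtain an embedding theorem for $\cSU_C(r,\cO(x))$ in which the exponent depends neither on the rank nor on the curve. It is the case $k=1$ of the following statement.

\begin{theorem}\label{main}
Suppose $g\geq 2$ and $r\geq 2$, and let $k$ be a positive integer with $kd\equiv\pm1\pmod r$. Then on $\cSU_C(r,L)$ the line bundle $\cL^k$ is globally generated and $\cL^{2k}$ is very ample.
\end{theorem}

\begin{corollary}\label{anticanonical}
Suppose $d\equiv\pm1\pmod r$. Then $\cL^m$ is very ample on $\cSU_C(r,L)$ for every $m\geq 2$. In particular, the anticanonical bundle of $\cSU_C(r,\cO(x))$ is very ample for every $r$ and every $C$.
\end{corollary}

As in \cite{Fa} and \cite{EP}, we use the sections $\theta_F$ which vanish at the bundles $E$ with $\Hom(F,E)\neq 0$. Bundles $F$ of rank $kr$ give sections of $\cL^k$. When $kd\equiv 1$, such an $F$ is a Hecke modification, in the sense of \cite{NR}, of a bundle $V$ whose rank and degree are both divisible by $r$. There is no Poincar\'e family for the bundles $V$, and the obstruction forces various ranks and degrees to be multiples of $r$. When these numbers are smaller than $r$, they vanish. This weight argument goes back to Ramanan \cite{Ra} and Drezet--Narasimhan \cite{DN}, see also \cite{Ho}. A similar divisibility is used to bound the degrees of matrix semi-invariants in \cite{IQS} and \cite{DM}. We combine it with the fact that the tangent directions to Hecke curves span the tangent space of the moduli space \cite{Hw}. In \S\ref{irr} this shows that, for every stable $E$, the bundles $F$ with $\Hom(F,E)\neq0$ form a reduced and irreducible divisor $\Theta_E$.

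To prove very ampleness, we look at the theta divisor of $E$ in rank $2kr$, at a direct sum $F_1\oplus F_2$ of two points of $\Theta_E$. Its tangent cone determines, up to a scalar, a composite map $F_2\to E\to F_1\otimes K_C$. In \S\ref{sep} we fix $F_1$, let $F_2$ run through the Hecke modifications of a general $V$ which lie on $\Theta_E$, and reconstruct $E$ from these composites. The same argument applies to first order deformations of $E$.

The method does not decide whether $\cL$ itself is very ample on $\cSU_C(r,\cO(x))$ for every $r$. This is the only power left out by Corollary \ref{anticanonical}. For an arbitrary $d$ prime to $r$, the least admissible $k$ can be close to $r/2$, so we do not obtain a bound independent of the rank in all degrees. It would be interesting to have one.

\section{Hecke modifications and weights on the stack of vector bundles}\label{prelim}

Write $M:=\cSU_C(r,L)$ and $K:=K_C$. Dualising identifies $M$ with $\cSU_C(r,L^{-1})$, so we assume from now on that $kd\equiv1\pmod r$. Set
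$$
n:=kr,\qquad e:=kd-n(g-1).
$$
Then $r$ divides both $n$ and $e-1$.

Let $\cU$ be the stack of all vector bundles on $C$ of rank $n$ and degree $e$, and let $\cV$ be the stack of those of rank $n$ and degree $e-1$. Both are smooth and irreducible. The determinant maps to the Picard varieties $\Pic^e(C)$ and $\Pic^{e-1}(C)$ are smooth with irreducible fibres, which we denote by $\cU_\Lambda$ and $\cV_\Lambda$. For $F\in\cU$, $V\in\cV$ and a nonzero vector bundle $B$, Riemann--Roch gives
\begin{equation}\label{RR}
\chi(F,B)=n\rk(B)\Big(\mu(B)-\frac dr\Big),\qquad \chi(V,B)=\chi(F,B)+\rk(B).
\end{equation}
In particular $\chi(F,E)=0$ and $\chi(V,E)=r$ for $E\in M$. A homomorphism of bundles is called injective if it is injective as a map of sheaves.

\subsection{Theta divisors}

By Serre duality, $\Ext^1(F,B)$ is dual to $\Hom(B,F\otimes K)$. The tangent space to $\cU$ at $F$ is $\Ext^1(F,F)$ and the cotangent space is $\Hom(F,F\otimes K)$. The covectors which vanish on the tangent space to $\cU_{\det F}$ are those of the form $\mathrm{id}_F\otimes\omega$ with $\omega\in H^0(K)$. We call them \emph{scalar}.

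We use the standard local description of cohomology in a family (compare \cite[Chapter IV]{ACGH}). Suppose $F_s$ is a family of bundles over a smooth variety $S$, with $F_{s_0}=F$. Near $s_0$, the spaces $\Hom(F_s,B)$ and $\Ext^1(F_s,B)$ are the kernel and cokernel of a matrix of functions
$$
\Hom(F,B)\otimes\cO_S\longrightarrow\Ext^1(F,B)\otimes\cO_S
$$
which vanishes at $s_0$. Its derivative along a tangent vector with Kodaira--Spencer class $\eta\in\Ext^1(F,F)$ is, up to sign, the bilinear form
\begin{equation}\label{petri}
(\phi,\psi)\longmapsto\langle\eta,\psi\circ\phi\rangle,\qquad \phi\in\Hom(F,B),\ \psi\in\Hom(B,F\otimes K).
\end{equation}

\begin{lemma}\label{firstorder}
Suppose $\dim\Hom(-,B)$ is constant on a neighbourhood of $F$ in $\cU_\Lambda$. If $\phi:F\to B$ is not injective, then $\psi\circ\phi=0$ for every $\psi:B\to F\otimes K$.
\end{lemma}
\begin{proof}
The above matrix vanishes identically along $\cU_\Lambda$. By \eqref{petri}, the covector $\psi\circ\phi$ is scalar. Since it is not injective, it is zero.
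\end{proof}

Now let $F_s$ be a family of bundles of rank $jr$ and slope $e/n$, and let $E$ vary in $M$. The corresponding matrices on $S\times M$ are square. Their determinants are local equations of a section of a line bundle $N\boxtimes\cL^j$, where $N$ is a line bundle on $S$. This is the description of $\cL$ as a determinant line bundle \cite{DN}, together with the seesaw principle. Thus each such bundle $F$ gives a section $\theta_F\in H^0(M,\cL^j)$, which vanishes at $E$ exactly when $\Hom(F,E)\neq0$.

Taking $j=k$ and fixing $E\in M$ instead, the vanishing of the determinant defines a closed substack
$$
\Theta_E=\{F:\Hom(F,E)\neq0\}\subset\cU.
$$
It is either an effective divisor or all of $\cU$.

\subsection{The Hecke correspondence}

We write $\PP(V)$ for the bundle of lines in $V$. Given $V\in\cV$, a point $x\in C$ and a nonzero vector $u\in V_x$, let $V^u\subset V(x)$ be the sheaf of sections whose polar part at $x$ lies on the line spanned by $u$. Then $V^u\in\cU$. Let $\cH$ be the stack of triples $(V,x,[u])$. There is a diagram
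$$
\cV\times C\longleftarrow\cH\longrightarrow\cU\times C,
$$
whose two arrows send $(V,x,[u])$ to $(V,x)$ and to $(V^u,x)$. Both are $\PP^{n-1}$-bundles, since $V$ is recovered from $V^u$ by choosing a hyperplane in its fibre at $x$. We call the families $\PP(V_x)\to\cU$ the \emph{Hecke spaces at $x$}. For $E\in M$ there is an exact sequence
\begin{multline}\label{hecke}
0\to\Hom(V^u,E)\to\Hom(V,E)\xrightarrow{\ \ev_u\ }E_x\\
\to\Ext^1(V^u,E)\to\Ext^1(V,E)\to0,
\end{multline}
where $\ev_u(\phi)=\phi(u)$.

We need the nondegeneracy of Hecke directions \cite{Hw} in the following form.

\begin{lemma}\label{directions}
Let $F\in\cU$. Suppose a covector $\vartheta\in\Hom(F,F\otimes K)$ vanishes on the tangent spaces to all Hecke spaces at $x$ through $F$, for infinitely many $x\in C$. Then $\vartheta$ is scalar.
\end{lemma}
\begin{proof}
Let $V\subset F$ be defined by a linear form $\lambda$ on $F_x$, and let $z$ be a local coordinate at $x$. The bundles $V^u$ close to $F$ agree with $F$ away from $x$. In a local frame near $x$ they are of the form $(1+z^{-1}v\otimes\lambda)F$, where $\lambda(v)=0$. The corresponding tangent vector is represented by the principal part $z^{-1}v\otimes\lambda$, and its pairing with $\vartheta$ is $\pm\lambda(\vartheta(x)v)$. Hence $\vartheta(x)$ preserves every hyperplane of $F_x$, and so it is a scalar. The trace-free part of $\vartheta$ therefore vanishes at infinitely many points.
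\end{proof}

\subsection{Weights}

In this subsection $\cW$ denotes a nonempty open substack of finite type, either of $\cV$ or of some $\cV_\Lambda$. A coherent sheaf on $\cW$ has \emph{weight} $w$ if the scalar automorphism $t\in\CC^*$ of each bundle acts on it by $t^w$. Subsheaves inherit the weight. For a fixed bundle $B$, the spaces $\Hom(V,B)$ form a vector bundle of weight $-1$ on a dense open substack.

\begin{lemma}\label{weight}
If a coherent sheaf on $\cW$ has generic rank $b$ and weight $w$, then $r$ divides $bw$. In particular, a vector bundle of rank $r$ and weight $\pm1$ has no nonzero subsheaf of smaller rank.
\end{lemma}
\begin{proof}
After shrinking $\cW$, the sheaf is locally free and its determinant is a line bundle of weight $bw$. Since $r$ divides $n$ and $e-1$, each $\cV_\Lambda$ contains a bundle of the form $G^{\oplus r}$. Enlarge $\cW$ to an open substack of finite type containing this point. The line bundle extends: take a coherent extension \cite[\S15]{LMB} and then its double dual, which is invertible by smoothness. The weight of the extension is still $bw$, because the stack is connected. The group $GL_r\subset\mathrm{Aut}(G^{\oplus r})$ acts on the fibre at $G^{\oplus r}$ through a power of the determinant. Hence the scalars act with a weight divisible by $r$.
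\end{proof}

Fix $x\in C$, and let $P\to\cW$ be the projective bundle with fibres $\PP(V_x)$. Weights are defined on $P$ in the same way, and $\cO_P(-1)$ has weight one.

\begin{corollary}\label{degree}
A line bundle of weight zero on $P$ has degree divisible by $r$ on the fibres $\PP(V_x)$.
\end{corollary}
\begin{proof}
If the degree is $m$, then its tensor product with $\cO_P(-m)$ is the pullback of a line bundle of weight $m$ on $\cW$. Apply Lemma \ref{weight}.
\end{proof}

\begin{corollary}\label{constant}
Let $T$ be a finite dimensional vector space and $f:P\dashrightarrow\Gr(s,T)$ a rational map, with $s<r$. Suppose that for general $V$ there are vectors $t_i\in T$ and linear maps $\ell_j:V_x\to T$ such that $f(V,[u])$ is spanned by the $t_i$ and the $\ell_j(u)$, for general $u$. Then $f$ is constant on $\PP(V_x)$ for general $V$.
\end{corollary}
\begin{proof}
The map $f$ is defined outside codimension two. The pullback of the Pl\"ucker line bundle extends to a line bundle of weight zero on $P$. Its degree $m$ on a general fibre is the degree of the Pl\"ucker coordinates of $f(V,[u])$ as polynomials in $u$, once their common factor is removed. By hypothesis $0\leq m\leq s<r$. Corollary \ref{degree} gives $m=0$.
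\end{proof}

\section{Irreducibility of the theta divisor $\Theta_E$}\label{irr}

Fix $E\in M$. We first work with one determinant at a time. This will allow us to exclude components of $\Theta_E$ which are pulled back from $\Pic^e(C)$.

\begin{proposition}\label{fixeddet}
Let $\Lambda\in\Pic^e(C)$ be arbitrary. For general $F\in\cU_\Lambda$, every nonzero homomorphism $F\to E$ is injective.
\end{proposition}
\begin{proof}
The condition is constructible. Suppose then that a general $F\in\cU_\Lambda$ has a nonzero homomorphism $\phi:F\to E$ which is not injective. Consider the subbundle
$$
S(F):=\bigcap_{\psi\in\Hom(E,F\otimes K)}\ker\psi\ \subset\ E.
$$
Since $\chi(F,E)=0$, there is a nonzero $\psi$, and so $S(F)\neq E$. By Lemma \ref{firstorder}, $S(F)$ contains the image of $\phi$, and so $S(F)\neq0$. We will show that $S(F)$ does not depend on the general bundle $F$.

For $y\in C$, let $f_y(F)\subset E_y^*$ be the span of the linear forms $w\circ\psi(y)$, where $\psi\in\Hom(E,F\otimes K)$ and $w\in(F\otimes K)_y^*$. These forms vanish on $S(F)_y$. Thus we obtain a rational map
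$$
f_y:\cU_\Lambda\dashrightarrow\Gr(s,E_y^*),\qquad s<r.
$$
Fix $x\neq y$. We claim that $f_y$ is constant on the Hecke space $\PP(V_x)$, for general $V\in\cV_{\Lambda(-x)}$.

The image of $\ev_u:\Hom(V,E)\to E_x$ is spanned by linear functions of $u$. Either it is all of $E_x$ for general $(V,u)$, or Corollary \ref{constant} applies to it. In both cases there is a subspace $W\subset E_x$, depending only on $V$, which is the image of $\ev_u$ for general $u$.

Taking residues at $x$ gives an exact sequence
\begin{multline*}
0\to\Hom(E,V\otimes K)\to\Hom(E,V\otimes K(x))\\
\xrightarrow{\ \res\ }E_x^*\otimes V_x\to\Hom(V,E)^*.
\end{multline*}
The last arrow sends $\lambda\otimes u$ to the linear form $\lambda\circ\ev_u$. So for general $u$, the tensor $\lambda\otimes u$ is a residue exactly when $\lambda\in W^\perp$. By linearity, all of $W^\perp\otimes V_x$ consists of residues. Choose a linear lifting
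$$
\sigma:W^\perp\otimes V_x\longrightarrow\Hom(E,V\otimes K(x)).
$$
A homomorphism $E\to V\otimes K(x)$ takes values in $V^u\otimes K$ if and only if its residue lies in $E_x^*\otimes u$. Hence, for general $u$,
$$
\Hom(E,V^u\otimes K)=\Hom(E,V\otimes K)\oplus\sigma(W^\perp\otimes u).
$$
Since $V^u$ and $V$ have the same fibre at $y$, the space $f_y(V^u)$ is spanned by vectors which are constant or linear in $u$. The claim follows from Corollary \ref{constant}.

By continuity, wherever $f_y$ is defined its differential vanishes along all the Hecke spaces at all points $x\neq y$. By Lemma \ref{directions}, the differential is zero, and so $f_y$ is constant on $\cU_\Lambda$. We have $f_y(F)=S(F)_y^\perp$ for $(F,y)$ in a dense open subset of $\cU_\Lambda\times C$. Hence $S(F)$ is a fixed subbundle $S$ for general $F$.

Put $J:=E/S$, so that $0<\rk J<r\leq n$, and let $F\in\cU_\Lambda$ be general. The homomorphisms $J\to F\otimes K$ have no common kernel, by the definition of $S$. No homomorphism $F\to J$ is injective. Lemma \ref{firstorder} therefore gives $\Hom(F,J)=0$. On the other hand $\mu(J)>d/r$, because $E$ is stable, and so $\chi(F,J)>0$ by \eqref{RR}. This is a contradiction.
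\end{proof}

\begin{corollary}\label{sigma}
The closed subset $\Sigma:=\{\Lambda:\cU_\Lambda\subset\Theta_E\}$ of $\Pic^e(C)$ has dimension at most $g-2$. In particular $\Theta_E\neq\cU$.
\end{corollary}
\begin{proof}
For $\Lambda\in\Sigma$, a general $F\in\cU_\Lambda$ is isomorphic to a subsheaf of $E$, by Proposition \ref{fixeddet}. So $\Sigma$ is empty if $k>1$.

Suppose $k=1$. The subsheaves in question have colength $r(g-1)$ in $E$. They form an irreducible Quot scheme $Q$ of dimension $r^2(g-1)$. The map $\det:Q\to\Pic^e(C)$ is surjective, since $r(g-1)\geq g$. Its fibre over a point $\Lambda\in\Sigma$ dominates $\cSU_C(r,\Lambda)$. Hence, if $\Sigma$ is nonempty,
$$
\dim{\det}^{-1}(\Sigma)\ \geq\ \dim\Sigma+(r^2-1)(g-1).
$$
This excludes $\dim\Sigma=g$. If $\dim\Sigma=g-1$, it gives ${\det}^{-1}(\Sigma)=Q$, which contradicts surjectivity.
\end{proof}

\begin{corollary}\label{bpf}
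The line bundle $\cL^k$ is globally generated.
\end{corollary}
\begin{proof}
For $F\notin\Theta_E$, the section $\theta_F$ does not vanish at $E$.
\end{proof}

By Corollary \ref{sigma}, both $\Hom(V^u,E)$ and $\Ext^1(V^u,E)$ vanish at a general point of $\cH$. The sequence \eqref{hecke} shows that $\Ext^1(V,E)=0$ for general $V$. On the open substack of $\cV$ where this holds, the spaces $\Hom(V,E)$ form a vector bundle $\cA$ of rank $r$ and weight $-1$. Let $\cD\subset\cH$ be the pullback of $\Theta_E$. Over this open substack, $\cD$ is the divisor of the determinant of the evaluation map
\begin{equation}\label{evaluation}
\ev:\cA\longrightarrow E\otimes\cO_\cH(1).
\end{equation}
Thus $\cD$ has degree $r$ on the fibres $\PP(V_x)$.

\begin{proposition}\label{irreducible}
The divisors $\Theta_E\subset\cU$ and $\cD\subset\cH$ are reduced and irreducible. A general $F\in\Theta_E$ satisfies $\dim\Hom(F,E)=1$.
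\end{proposition}
\begin{proof}
Write $\Theta_E=\sum a_i\Theta_i$, where the $\Theta_i$ are reduced and irreducible. The map $\cH\to\cU$ is smooth with irreducible fibres, so the pullback $\cD_i$ of $\Theta_i$ is reduced and irreducible. Let $m_i\geq0$ be its degree on the fibres $\PP(V_x)$. Then $\sum a_im_i=r$. The line bundle $\cO(\cD_i)$ has weight zero, so $r$ divides $m_i$ by Corollary \ref{degree}. It is therefore enough to show that no $m_i$ is zero.

If $m_i=0$, then $\cD_i$ is a union of fibres $\PP(V_x)$. So $\Theta_i$ contains every Hecke space which meets it. By Lemma \ref{directions}, its conormal line at any smooth point consists of scalar covectors. It follows that the determinant map has rank $g-1$ on the smooth locus of $\Theta_i$. Hence $\Theta_i$ contains $\cU_\Lambda$ for a $(g-1)$-dimensional family of $\Lambda$, contrary to Corollary \ref{sigma}.

The last assertion holds because the multiplicity of $\Theta_E$ at $F$ is at least $\dim\Hom(F,E)$.
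\end{proof}

\section{Separation of points and tangent vectors by $\cL^{2k}$}\label{sep}

\subsection{Homomorphisms from a general bundle $V$}

Let $E\in M$, and let $\Theta_E^\circ\subset\Theta_E$ be the dense open substack where $\dim\Hom(F,E)=1$. For $F\in\Theta_E^\circ$ there are nonzero homomorphisms
$$
\phi_F:F\to E,\qquad\psi_F:E\to F\otimes K,
$$
each unique up to a scalar. Denote by $\cD_V\subset\PP(V)$ the fibre of $\cD$ over $V\in\cV$.

\begin{lemma}\label{simple}
a) For general $V$, the lines $\Hom(V^u,E)$, with $V^u\in\Theta_E^\circ$, span $\Hom(V,E)$.

b) Let $\psi:E\to G$ be a nonzero homomorphism to a vector bundle. For general $V$, composition with $\psi$ is an injection $\Hom(V,E)\to\Hom(V,G)$.

c) For a general pair $(F_1,F_2)\in\Theta_E^\circ\times\Theta_E^\circ$, we have $\psi_{F_2}\circ\phi_{F_1}\neq0$.
\end{lemma}
\begin{proof}
a) The divisor $\cD$ is irreducible and dominates $\cV$, so such lines exist for general $V$. Over a dense open substack of $\cV$, their spans form a nonzero subbundle of $\cA$. By Lemma \ref{weight} it has rank $r$.

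b) Over a dense open substack, the kernels form a subbundle of $\cA$. Since \eqref{evaluation} is generically an isomorphism, the homomorphisms $V\to E$ generate $E$ generically. So they are not all killed by $\psi$, and the kernel is zero by Lemma \ref{weight}.

c) The condition is open and $\Theta_E$ is irreducible, so one such pair suffices. Take any $F_2\in\Theta_E^\circ$ and apply b) to $\psi_{F_2}$. Then take $F_1=V^u$, for a general point $(V,x,[u])$ of $\cD$.
\end{proof}

\subsection{The tangent cone at a direct sum}

By Corollary \ref{bpf}, the bundle $\cL^{2k}$ is globally generated. We assume, for the rest of this section, that it is not very ample. Then there is a subscheme $Z\subset M$ of length two such that the image of
$$
H^0(M,\cL^{2k})\longrightarrow H^0(Z,\cL^{2k})
$$
is one dimensional. Put $R:=H^0(Z,\cO_Z)$, which is either $\CC\times\CC$ or $\CC[\epsilon]/(\epsilon^2)$. Let $\tE$ be the restriction of a Poincar\'e bundle to $C\times Z$. We regard it as a bundle on $C$ with an action of $R$.

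Choose a section $\tau$ of $\cL^k$ which does not vanish at any point of $Z$. For $j=1,2$ and any section $t$ of $\cL^{jk}$, the function $t/\tau^j$ restricts on $Z$ to an element of $\CC\subset R$. For $j=1$ this is seen by applying the assumption to $t\tau$. We deduce the following property.

\smallskip
\noindent$(*)$ \emph{For a family of bundles of rank $n$ or $2n$ and slope $e/n$ over a smooth variety $S$, the determinant of the matrix computing $\Hom(F_s,\tE)$ is, locally on $S$, the product of a unit of $\cO_S\otimes R$ and an element of $\cO_S$.}
\smallskip

Indeed, locally on $S$ a section of $N\boxtimes\cL^{jk}$ is an $\cO_S$-linear combination of sections of $\cL^{jk}$.

In particular, the divisor $\Theta:=\Theta_E$ is the same for all points $E$ of $Z$. Let $\Theta^\circ$ be the intersection of the corresponding open substacks $\Theta_E^\circ$. For $F\in\Theta^\circ$, the $R$-modules $\Hom(F,\tE)$ and $\Ext^1(F,\tE)$ are the kernel and cokernel of a $1\times1$ matrix over $R$. Its entry vanishes at the points of $Z$, and so it is zero by $(*)$. Hence both modules are free of rank one. Using Serre duality over $R$, we choose generators
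$$
\phi_F\in\Hom(F,\tE),\qquad\psi_F\in\Hom_R(\tE,F\otimes K\otimes R).
$$
At each point of $Z$ they specialise to the homomorphisms denoted in the same way above.

\begin{lemma}\label{cone}
Let $F_1,F_2\in\Theta^\circ$, and suppose $\psi_{F_2}\circ\phi_{F_1}$ is nonzero at each point of $Z$. Then
$$
\psi_{F_1}\circ\phi_{F_2}\ \in\ \Hom(F_2,F_1\otimes K)\otimes R
$$
is the product of a unit of $R$ and an element of $\Hom(F_2,F_1\otimes K)$.
\end{lemma}
\begin{proof}
Write $\phi_i,\psi_i$ for $\phi_{F_i},\psi_{F_i}$. Take a family over a smooth base $S$, with fibre $F_1\oplus F_2$ at $s_0$ and with surjective Kodaira--Spencer map there. The matrix in $(*)$ can be taken to be a $2\times2$ matrix over $\cO_S\otimes R$ which vanishes at $s_0$. By \eqref{petri}, with coefficients in $R$, the linear parts of its entries are $\langle\eta,\psi_i\circ\phi_j\rangle$.

Take $\eta=\eta_{12}+\eta_{21}$, with $\eta_{12}\in\Ext^1(F_1,F_2)$ and $\eta_{21}\in\Ext^1(F_2,F_1)$. The linear parts of the diagonal entries vanish on $\eta$. So the quadratic part of the determinant takes the value
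$$
-\langle\eta_{12},\psi_1\circ\phi_2\rangle\,\langle\eta_{21},\psi_2\circ\phi_1\rangle.
$$
By $(*)$, there is a unit $\upsilon\in R$ such that this value lies in $\CC\upsilon$ for all $\eta_{12}$ and $\eta_{21}$. By hypothesis we can fix $\eta_{21}$ so that the second factor is a unit of $R$. Letting $\eta_{12}$ vary gives the assertion.
\end{proof}

\subsection{Proof of the main theorem}

Global generation was proved in Corollary \ref{bpf}. It remains to derive a contradiction from the existence of $Z$. We will show that the family $\tE$ over $Z$ is constant.

By Lemma \ref{simple} c), there are a bundle $F_1\in\Theta^\circ$ and a dense open substack $\Theta'\subset\Theta^\circ$ such that Lemma \ref{cone} applies to $(F_1,F_2)$ for all $F_2\in\Theta'$. Put $\psi:=\psi_{F_1}$. Now choose $V\in\cV$ general, so that the following hold for each point $E$ of $Z$:
\begin{enumerate}
\item $\Ext^1(V,E)=0$, and $D:=\cD_V$ is a reduced divisor in $\PP(V)$;
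\item the set $D'$ of points $(x,[u])$ with $V^u\in\Theta'$ is dense in $D$;
\item the lines $\Hom(V^u,E)$, for $(x,[u])\in D'$, span $\Hom(V,E)$;
\item composition with the specialisation of $\psi$ is injective on $\Hom(V,E)$.
\end{enumerate}
Here (1) and (2) hold because $\cD$ is reduced and irreducible and the characteristic is zero. Then (3) and (4) follow from Lemma \ref{simple} a) and b).

Put $\tA:=\Hom(V,\tE)$ and $H:=\Hom(V,F_1\otimes K)$. By (1), $\tA$ is a free $R$-module of rank $r$, which specialises to $\Hom(V,E)$ at each point $E$ of $Z$. By (4), composition with $\psi$ is a split injection of $R$-modules $\tA\to H\otimes R$. Consider the complex vector space
$$
A_0:=\{\phi\in\tA:\ \psi\circ\phi\in H\otimes1\}.
$$
Let $(x,[u])\in D'$. By Lemma \ref{cone}, the generator $\phi_{V^u}$ can be multiplied by a unit of $R$ so that its restriction $\phi_u$ to $V$ lies in $A_0$. Since $\phi_u$ extends to $V^u$, we have
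\begin{equation}\label{kills}
\phi_u(u)=0\quad\mbox{in }\tE_x.
\end{equation}
By (3) and Nakayama's lemma, the elements $\phi_u$ generate $\tA$. So the natural map $A_0\otimes R\to\tA$ is surjective. It is also injective, since its composite with $\tA\to H\otimes R$ is injective. Therefore
$$
\tA=A_0\otimes R.
$$

Fix a point $E$ of $Z$. Specialisation identifies $A_0$ with $\Hom(V,E)$. Let $\pi:\PP(V)\to C$ be the projection, and consider the two evaluation maps on $\PP(V)$:
$$
\ev:A_0\otimes\cO(-1)\to\pi^*E,\qquad\widetilde{\ev}:A_0\otimes\cO(-1)\to\pi^*\tE.
$$
The first is an isomorphism outside $D$. We claim that the rational homomorphism
$$
\gamma:=\widetilde{\ev}\circ\ev^{-1}:\pi^*E\dashrightarrow\pi^*\tE
$$
is regular.

In local frames we have $\ev^{-1}=\adj(\ev)/\det(\ev)$, where $\adj$ denotes the adjugate matrix, and $\det(\ev)$ is a local equation of $D$. At a point $(x,[u])$ of $D'$, the image of $\adj(\ev)$ lies in the kernel of $\ev$. This kernel is the line spanned by $\phi_u$, and it is killed by $\widetilde{\ev}$ because of \eqref{kills}. So $\widetilde{\ev}\circ\adj(\ev)$ vanishes on $D'$. Since $D$ is reduced and $D'$ is dense in it, this matrix is divisible by $\det(\ev)$. This proves the claim.

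As $\pi_*\cO_{\PP(V)}=\cO_C$, the map $\gamma$ is the pullback of a homomorphism $E\to\tE$ on $C$. Extend it $R$-linearly to
$$
E\otimes R\longrightarrow\tE.
$$
At each point $E'$ of $Z$ this gives a homomorphism $E\to E'$. It is generically an isomorphism, because the evaluation maps of both $E$ and $E'$ are isomorphisms outside $D$. Since $E$ and $E'$ have the same rank and degree, it is an isomorphism. By Nakayama's lemma, $E\otimes R\simeq\tE$ as bundles on $C\times Z$.

The classifying map $Z\to M$ of this family therefore factors through a reduced point. But this map is the inclusion of a subscheme of length two. This contradiction proves Theorem \ref{main}.\hfill$\Box$

\smallskip
Corollary \ref{anticanonical} follows by taking $k=1$. For $m\geq2$, the bundle $\cL^m=\cL^2\otimes\cL^{m-2}$ is the product of a very ample line bundle and a globally generated one, and so it is very ample.

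\end{document}
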